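# A short proof of the Djakov–Mityagin theorem on Riesz projections of Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djakov and Mityagin proved that the Riesz projections of a one-dimensional Dirac operator with an $L^2$ potential are quadratically close to the free ones, and that the spectral decomposition converges unconditionally. We give a short, self-contained proof of both statements for periodic, antiperiodic and Dirichlet boundary conditions. The difference of the resolvents is its first-order term times a uniformly bounded operator, and the first-order term is square summable by Parseval's identity.

## 1. The theorem

Let $H=L^2([0,\pi],\mathbb C^2)$, with $\langle f,g\rangle=\frac1\pi\int_0^\pi(f_1\bar g_1+f_2\bar g_2)\,dx$. For complex-valued $P,Q\in L^2[0,\pi]$, put

$$
L^0y=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}y',\qquad
v=\begin{pmatrix}0&P\\Q&0\end{pmatrix},\qquad
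\|v\|^2=\frac1\pi\int_0^\pi(|P|^2+|Q|^2)\,dx .
$$

Let $V$ be multiplication by $v$, and let $L=L^0+V$. The common domain $\mathcal D$ of $L^0$ and $L$ consists of the functions in $H^1([0,\pi],\mathbb C^2)$ that satisfy a fixed one of the boundary conditions

$$
\mathrm{Per}^\pm:\ y(\pi)=\pm y(0),\qquad\qquad
\mathrm{Dir}:\ y_1(0)=y_2(0),\quad y_1(\pi)=y_2(\pi).
$$

Write $R=(\lambda-L)^{-1}$ and $R_0=(\lambda-L^0)^{-1}$, and set

$$
P_n=\frac1{2\pi i}\oint_{|\lambda-n|=1/4}R\,d\lambda,\qquad
S_m=\frac1{2\pi i}\oint_{|\lambda|=m+1/2}R\,d\lambda .
$$

Define $P_n^0$ and $S_m^0$ in the same way from $R_0$. All these circles lie in

$$
\Omega=\{\lambda\in\mathbb C:\operatorname{dist}(\lambda,\mathbb Z)\ge 1/4\}.
$$

We denote the Hilbert–Schmidt norm by $\|\cdot\|_{HS}$. It dominates the operator norm.

**Theorem** (Djakov–Mityagin [1]). *The operator $L$ has compact resolvent, and there is $N\in\mathbb N$ with the following properties.*

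**(a)** *Every $\lambda\in\Omega$ with $|\lambda|\ge N$ is in the resolvent set of $L$. In particular, $P_n$ is defined for $|n|>N$, and $S_m$ for $m\ge N$.*

**(b)** *We have $\operatorname{rank}P_n=\operatorname{rank}P_n^0$ for $|n|>N$, and*

$$
\Big(\sum_{|n|>N}\|P_n-P_n^0\|_{HS}^2\Big)^{1/2}\le 19\,\|v\|\,(1+9\|v\|).
$$

**(c)** *For every $f\in H$,*

$$
f=S_Nf+\sum_{|n|>N}P_nf,
$$

*and the series converges unconditionally in $H$.*

This contains both main results of [1], which are Theorems 3 and 9 in the arXiv version. By (a), circles of radius $1/2$, also used there, give the same $P_n$. The statement in [1] has radius $N-1/2$ for $S_N$ and sums over $|n|>N$. That omits $n=\pm N$ even for $v=0$, and our radius $N+1/2$ corrects this misprint.

## 2. Earlier proofs and what is new

Mityagin [2] proved (c) for $\mathrm{Per}^\pm$ and potentials in $H^s$, $s>1/2$. The proof for $L^2$ potentials in [1] expands $R$ in powers of $R_0^{1/2}VR_0^{1/2}$. It splits the term of each order into four multiple sums and bounds these using six summation inequalities. Part (c) is then deduced from the Bari–Markus theorem and a cited completeness theorem. The same method is extended to all regular boundary conditions in [3].

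Several other approaches are known.

- Baskakov, Derbushev and Shcherbakov [4] use the method of similar operators; see also [5]. This involves a preliminary similarity transform, followed by a second one obtained from a nonlinear operator equation.
- Burlutskaya, Kornev and Khromov [6, 7] treat $\mathrm{Per}^\pm$ using formulas of transformation-operator type.
- Mykytyuk and Puyda [8] give a short proof of the square summability in (b) for Dir, allowing matrix potentials. It takes as input the existence of transformation operators and the asymptotics of the zeros of the characteristic determinant.
- Savchuk and Shkalikov [9] and Lunyov and Malamud [10] prove the Riesz basis property with parentheses for $L^1$ potentials and regular boundary conditions. They use Prüfer asymptotics and transformation operators, respectively.
- Mityagin and Siegl [11] treat Dir for potentials whose Fourier coefficients have power decay. This class contains distributions, but not all of $L^2$. They use summation estimates like those of [1], and cite a completeness theorem and a basis criterion.

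What is new here is the proof. It rests on the identity

$$
R-R_0=(R_0VR_0)\,(I-VR_0)^{-1}.
$$

The first factor alone gives the square summability, by one interchange of sums. The second factor only has to be bounded, so the higher-order sums of [1] never appear. Moving that factor to the middle of the product gives completeness.

The three boundary conditions are handled together. We use Fourier series, the Neumann series, and elementary properties of Hilbert–Schmidt norms and Riesz integrals. We need no asymptotics of solutions, transformation operators, completeness theorem or basis criterion.

Some ingredients are known, and we reprove them. The matrix bound (1) below is used in [1]. The observation that $(VR_0)^2$ is small although $VR_0$ need not be is due to Djakov and Mityagin; see [12, §1.2] and the comment in [1, §2]. The Cauchy–Schwarz argument in Step 4 is of the classical Bari–Markus type, and the expanding contours in Step 5 go back to Cauchy and Birkhoff.

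## 3. Proof

### Step 0. The matrix of $V$

Put $e_k^1=(e^{-ikx},0)^T$ and $e_k^2=(0,e^{ikx})^T$. The operator $L^0$ is self-adjoint and has the following orthonormal eigenbasis, where the index $k$ is the eigenvalue:

- for $\mathrm{Per}^+$, the vectors $e_k^1,e_k^2$ with $k$ even;
- for $\mathrm{Per}^-$, the vectors $e_k^1,e_k^2$ with $k$ odd;
- for Dir, the vectors $(e_k^1+e_k^2)/\sqrt2$ with $k\in\mathbb Z$.

For Dir, this follows by setting $F(-x)=y_1(x)$ and $F(x)=y_2(x)$, which turns $L^0$ into $-i\,d/dx$ on $2\pi$-periodic functions. Thus $E_k:=P_k^0$ is the orthogonal projection onto $\ker(L^0-k)$, possibly zero, and $\sum_kE_k=I$ strongly.

Let

$$
p(m)=\frac1\pi\int_0^\pi Pe^{imx}dx,\qquad
q(m)=\frac1\pi\int_0^\pi Qe^{-imx}dx,\qquad
w(m)=|p(m)|^2+|q(m)|^2 .
$$

Then $\langle Ve_k^2,e_j^1\rangle=p(j+k)$, $\langle Ve_k^1,e_j^2\rangle=q(j+k)$, and $\langle Ve_k^a,e_j^a\rangle=0$ for $a=1,2$. Hence in all three cases

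$$
\|E_jVE_k\|_{HS}^2\le w(j+k),\qquad
\sum_{m\text{ even}}w(m)=\sum_{m\text{ odd}}w(m)=\|v\|^2. \tag{1}
$$

The equalities are Parseval's identity.

### Step 1. The first-order term

For $\lambda\in\Omega$, put

$$
K=VR_0,\qquad T=R_0VR_0 .
$$

These operators are bounded, since $R_0$ maps $H$ continuously into $H^1\subset L^\infty$.

**Lemma 1.** *There are numbers $t_n\ge0$ with $\sum_{n\in\mathbb Z}t_n^2\le 37^2\|v\|^2$ such that*

$$
\|K\|\le9\|v\|,\qquad \|T\|_{HS}\le t_n
\qquad\text{whenever }\lambda\in\Omega,\ |\operatorname{Re}\lambda-n|\le\tfrac12 .
$$

*Proof.* We have $|\lambda-k|\ge(1+|k-n|)/4$ for every integer $k$. For $k=n$ this holds because $\lambda\in\Omega$, and otherwise because $|\lambda-k|\ge|k-n|-1/2$. Thus

$$
|\lambda-k|^{-2}\le b_{k-n},\qquad\text{where}\quad
b_k=\frac{16}{(1+|k|)^2},\quad
\sum_kb_k=16\Big(\frac{\pi^2}3-1\Big)<37. \tag{2}
$$

By (1) and (2),

$$
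\|K\|_{HS}^2\le\sum_{j,k}\frac{w(j+k)}{|\lambda-k|^2}\le74\|v\|^2
$$

and

$$
\|T\|_{HS}^2\le\sum_{j,k}\frac{w(j+k)}{|\lambda-j|^2|\lambda-k|^2}
\le\sum_{j,k}b_jb_k\,w(2n+j+k)=:t_n^2 .
$$

Summing over $n$ first gives $\sum_nt_n^2=\big(\sum_kb_k\big)^2\|v\|^2$. ∎

### Step 2. The bounded factor

**Lemma 2.** *There is $N\in\mathbb N$ such that, for $\lambda\in\Omega$ with $|\lambda|\ge N$, the inverse $B=(I-K)^{-1}$ exists and*

$$
\|B\|\le M:=2(1+9\|v\|).
$$

*Proof.* In the notation of Lemma 1, $\|T\|\le t_n$, and $t_n\to0$ as $|n|\to\infty$. Also $\|T\|\le\|R_0\|\|K\|\le9\|v\|/|\operatorname{Im}\lambda|$ for nonreal $\lambda$. Hence $\|T\|\to0$ as $\lambda\to\infty$ in $\Omega$.

Given $\varepsilon>0$, truncate $P$ and $Q$ to write $v=v_1+v_2$, with $v_1$ bounded and $\|v_2\|\le\varepsilon$. Let $V_1,V_2$ be the corresponding multiplication operators. Then

$$
K^2=V_1T+(V_2R_0)K .
$$

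Lemma 1, applied to $v_2$ and to $v$, gives $\|K^2\|\le\|V_1\|\|T\|+81\varepsilon\|v\|$. Since $\varepsilon$ is arbitrary, $\|K^2\|\to0$ as $\lambda\to\infty$ in $\Omega$.

Choose $N$ so that $\|K^2\|\le1/2$ for $\lambda\in\Omega$, $|\lambda|\ge N$. Then $B=(I+K)(I-K^2)^{-1}$ is the required inverse. ∎

### Step 3. Proof of (a) and (b)

Let $\lambda\in\Omega$ and $|\lambda|\ge N$. On $\mathcal D$ we have $\lambda-L=(I-K)(\lambda-L^0)$. So $R=R_0B$ exists, and it is compact because $R_0$ is. This proves (a).

Since $B-I=KB=BK$, we obtain two expressions for the difference of the resolvents:

$$
R-R_0=TB=R_0BVR_0 . \tag{3}
$$

Integrating the first over $|\lambda-n|=1/4$ gives

$$
\|P_n-P_n^0\|_{HS}\le\tfrac14Mt_n\qquad(|n|>N).
$$

The inequality in (b) now follows from Lemma 1.

Increase $N$ so that $\|P_n-P_n^0\|<1$ for $|n|>N$. Each of the two projections is then injective on the range of the other, so their ranks agree. This proves (b).

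### Step 4. The series converges unconditionally

Put $\beta=1+\big(\sum_{|n|>N}\|P_n-E_n\|^2\big)^{1/2}$. Since $E_n^*=E_n$ and $\sum_n\|E_nf\|^2=\|f\|^2$, the triangle inequality in $\ell^2$ gives

$$
\sum_{|n|>N}\|P_nf\|^2\le\beta^2\|f\|^2,\qquad
\sum_{|n|>N}\|P_n^*g\|^2\le\beta^2\|g\|^2 . \tag{4}
$$

Let $F$ be a finite subset of $\{|n|>N\}$. Since $P_n^2=P_n$,

$$
\Big\langle\sum_{n\in F}P_nf,\,g\Big\rangle=\sum_{n\in F}\langle P_nf,P_n^*g\rangle .
$$

By the Cauchy–Schwarz inequality and (4),

$$
\Big\|\sum_{n\in F}P_nf\Big\|\le\beta\Big(\sum_{n\in F}\|P_nf\|^2\Big)^{1/2}\le\beta^2\|f\|.
$$

The middle expression tends to zero as $\min_{n\in F}|n|\to\infty$. So the series converges unconditionally, and

$$
Uf:=S_Nf+\sum_{|n|>N}P_nf
$$

defines a bounded operator.

### Step 5. The sum is $f$

By (a) and Cauchy's theorem, $S_m=S_N+\sum_{N<|n|\le m}P_n$. Hence $S_mf\to Uf$.

Take free eigenvectors $f\in E_kH$ and $g\in E_jH$. The second expression in (3) gives

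$$
\langle(R-R_0)f,g\rangle=\frac{\langle BVf,g\rangle}{(\lambda-j)(\lambda-k)} .
$$

Since $\|B\|\le M$, this is $O(m^{-2})$ uniformly on the circle $|\lambda|=m+1/2$, whose length is $O(m)$. Therefore $\langle(S_m-S_m^0)f,g\rangle\to0$.

But $S_m^0f=f$ for $m\ge|k|$, so $\langle Uf,g\rangle=\langle f,g\rangle$. The free eigenvectors span a dense subspace and $U$ is bounded, so $U=I$. This proves (c) and completes the proof of the theorem. ∎

## 4. Supplement: all regular boundary conditions

This section is not needed for the theorem. It shows that the same steps give square summability and unconditional convergence for every regular boundary condition, as announced in [1, §5] and proved in [3].

A regular condition has the form

$$
(y_1(0),y_2(\pi))^T=G\,(y_1(\pi),y_2(0))^T
$$

with $G$ an invertible matrix. Write $G=e^{i\pi\Theta}$, where the eigenvalues $\tau$ of $\Theta$ satisfy $-1<\operatorname{Re}\tau\le1$. The substitution

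$$
\phi(x)=e^{-ix\Theta}\,(y_1(\pi-x),\,y_2(x))^T
$$

is an isomorphism of $H$; compare [3, §3]. It turns the boundary condition into $\phi(\pi)=\phi(0)$, and the operators into

$$
L^0\phi=-i\phi'+\Theta\phi,\qquad (V\phi)(x)=h(x)\phi(\pi-x),
$$

where

$$
h(x)=e^{-ix\Theta}\begin{pmatrix}0&P(\pi-x)\\Q(x)&0\end{pmatrix}e^{i(\pi-x)\Theta}\in L^2 .
$$

For even $k$, let $E_k$ be the orthogonal projection onto $e^{ikx}\mathbb C^2$. On this space $L^0$ acts as $k+\Theta$, so its spectrum is $\Sigma=2\mathbb Z+\sigma(\Theta)$. Choose $s\in\mathbb R$ and $0<\delta<1$ so that the closed $\delta$-discs about the points of $\Sigma$ are disjoint and miss the lines $\operatorname{Re}\lambda\in s+2\mathbb Z$. Put $\Omega=\{\lambda:\operatorname{dist}(\lambda,\Sigma)\ge\delta\}$. Define $P_\mu$, for $\mu\in\Sigma$, using the circle $|\lambda-\mu|=\delta$. Define $S_m$ using the square $\Gamma_m$ with vertices $s\pm2m\pm2mi$, which lies in $\Omega$ for large $m$.

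**Proposition.** *For large $N$, with sums over the points $\mu\in\Sigma$ outside $\Gamma_N$, we have $\sum\|P_\mu-P_\mu^0\|_{HS}^2<\infty$, and $f=S_Nf+\sum P_\mu f$ unconditionally for every $f\in H$.*

*Proof.* Both assertions are invariant under the substitution. The block $E_jVE_k$ has matrix $\frac1\pi\int_0^\pi h(x)e^{-i(j+k)x}dx$. So the inequality in (1) holds with a sequence $w$ satisfying $\sum w\le C\|h\|_{L^2}^2$. For $\lambda\in\Omega$ and even $k$,

$$
\|(\lambda-k-\Theta)^{-1}\|\le\frac{C}{1+|\lambda-k|}, \tag{5}
$$

because $(1+|z|)\|(z-\Theta)^{-1}\|$ is bounded outside the $\delta$-neighbourhood of $\sigma(\Theta)$. Estimate (5) replaces (2) and also gives $\|R_0\|\le C/(1+|\operatorname{Im}\lambda|)$. The proofs of Lemmas 1 and 2 and of (3) therefore apply with other constants, truncating $h$ in place of $v$.

For $\mu=k+\tau$ outside $\Gamma_N$, integrating (3) gives

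$$
\|P_\mu-P_\mu^0\|_{HS}\le C\max_{|n-k|\le2}t_n ,
$$

which is square summable. Moreover, $P_\mu^0=\Pi_\tau E_k=E_k\Pi_\tau$, where $\Pi_\tau$ is the Riesz projection of the matrix $\Theta$ at $\tau$. Hence $\|P_\mu^0f\|$ and $\|(P_\mu^0)^*f\|$ are at most $C\|E_kf\|$. So (4) holds with some $\beta$, and Step 4 applies.

Finally, let $f\in E_kH$ and $g\in E_jH$. Since $V$ is bounded on the two-dimensional space $E_kH$, (5) shows that $\|VR_0f\|$ and $\|R_0^*g\|$ are $O(1/m)$ on $\Gamma_m$. Thus $\langle(R-R_0)f,g\rangle=O(m^{-2})$ there, and Step 5 applies. ∎
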